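\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic CGL with weak diffusion]
{Global well-posedness and mixing for the stochastic complex Ginzburg--Landau equation with weak diffusion}
\author{Claude}
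\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the renormalized cubic complex Ginzburg--Landau equation on the three-dimensional torus, driven by space-time white noise. For defocusing or moderately focusing nonlinearities, and an arbitrarily small ratio of diffusion to dispersion, we prove that all solutions are global, come down from infinity, and converge in law at an exponential rate to a unique invariant measure. In two dimensions we obtain the same for every odd power.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the complex Ginzburg--Landau equation (CGL) with additive white noise,
\begin{equation}\label{eq:CGL}
\left\{
\begin{aligned}
\partial_t u&=(\mu+i)\Delta u-(\sigma+i\lambda)|u|^{p-1}u+\gamma u+\xi,
\quad (t,x)\in(0,\infty)\times\T^d,\\
u(0)&=u_0 .
\end{aligned}
\right.
\end{equation}
Here $\mu>0$ is the ratio of diffusion to dispersion, $\sigma>0$ is the nonlinear damping, $\lambda\in\R$ and $\gamma\in\C$. The torus is $\T^d=(\R/\ell\mathbb Z)^d$ with $\ell\ge1$, and $\re\xi$, $\im\xi$ are independent white noises on $\R\times\T^d$. Our main case is $d=p=3$. We also treat $d=2$ with any odd $p\ge3$. Throughout, we write
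\[
A=\mu+i,\quad \nu=\sigma+i\lambda,\quad \cL=\partial_t-A\Delta,\quad
F(u)=|u|^{p-1}u,\quad a=\frac2{p-1}.
\]

Solutions of \eqref{eq:CGL} are distributions, so the equation has to be renormalized. For $z=(t,x)$ put $|z|=|t|^{1/2}+|x|$ and $s\cdot z=(s^2t,sx)$. Let $B_r(z)$ be the corresponding balls, and $B_r=B_r(0)$. Fix a smooth probability density $\varrho$ supported in $B_1\cap\{t>0\}$, let $\varrho_\eps$ be its parabolic rescaling, $0<\eps\le1/10$, and set $\xi_\eps=\varrho_\eps*\xi$. Let $K$ be a kernel supported in $B_{1/10}\cap\{t\ge0\}$, smooth away from the origin, which agrees near the origin with the fundamental solution of $\cL$. We define
\[
Z_\eps=K*\xi_\eps,\qquad Z=K*\xi,\qquad
H_\eps=\exp\big(-\E|Z_\eps|^2\,\partial_u\partial_{\bar u}\big)F .
\]
Thus $H_\eps(u)=|u|^2u-2u\,\E|Z_\eps|^2$ if $p=3$. By the solution of \eqref{eq:CGL} one means the limit, as $\eps\to0$, of the solutions of
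\begin{equation}\label{eq:ren}
\cL u_\eps=-\nu H_\eps(u_\eps)+(\gamma+\mathfrak b_\eps)u_\eps+\xi_\eps,\qquad u_\eps(0)=u_0 .
\end{equation}
The constant $\mathfrak b_\eps$ is zero if $d=2$ and is given by \eqref{eq:model} below if $d=3$. The phase space is the closure $\cC^\eta$ of the smooth functions in $B^\eta_{\infty,\infty}(\T^d)$, where we fix $-2/p<\eta<1-d/2$. For $d=3$, Hoshino, Inahama and Naganuma \cite{HIN}, building on Hairer's theory \cite{H}, showed that the limit exists up to a maximal time $T^*>0$. The question is whether $T^*=\infty$.

In physics, \eqref{eq:CGL} describes Bose gases coupled to a reservoir. If $\nu$ is a positive multiple of $A$, it is the \emph{stochastic Gross--Pitaevskii equation} \cite{GD}. For general $\nu$ it is the basic model of driven-dissipative condensates \cite{SHAD}, whose steady state is not a Gibbs measure. Weak coupling to the reservoir means $\mu\ll1$.

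This is the regime that the existing global theory leaves out. For real coefficients, global bounds are due to Mourrat and Weber \cite{MW}, who use $L^m$ estimates, and to Moinat and Weber \cite{MoW}, who use the maximum principle. For complex coefficients the best result in three dimensions is, to our knowledge, that of Hoshino \cite{Ho}, who proves global existence if
\begin{equation}\label{eq:Hoshino}
\mu>\frac1{2\sqrt2}.
\end{equation}
In two dimensions the cubic equation is globally well-posed for all $\mu>0$ \cite{Ma}. For higher powers, the results of \cite{Tr,RZ} again need a lower bound on $\mu$.

Two things stand in the way when $\mu$ is small. First, $\cL$ has no maximum principle, and $A\Delta$ is dissipative on $L^m$ only for $m$ close to $2$. Condition \eqref{eq:Hoshino} says exactly that one can take $m$ above the scaling-critical value $3$. Second, the energy cannot simply take the place of the $L^m$ norm: in three dimensions even $u-Z$ has less than half a derivative, so its energy is infinite.

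Our starting point is the way Antonelli and Sparber \cite{AS} treat the Schr\"odinger equation with nonlinear damping, where there is no diffusion at all. They add a term $\kappa|u|^{p+1}$ to the energy and choose $\kappa$ so that the indefinite terms are absorbed. The dissipation then bounds the solution in $L^{2p}_{t,x}$. We apply a localized form of this argument to the blow-up limits of $u-Z$, rather than to $u-Z$ itself. These limits solve the equation without noise. Since $2p$ exceeds the critical space-time exponent $(d+2)/a$, the $L^{2p}_{t,x}$ bound forces them to vanish.

Several other ingredients have a history. For the deterministic CGL, Lyapunov functionals of the same type and their weighted versions go back to \cite{DGL,GV,Mi}, and our parameter ranges are the ones familiar from that theory. The passage from Liouville theorems to universal bounds follows \cite{PQS}. The estimates of Section \ref{sec:local} adapt those of \cite{H,MoW}. A general reduction of a-priori bounds for singular heat equations to a coercivity property of the noiseless equation was given by Chevyrev and Gubinelli \cite{CG}.

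The results are stated in Section \ref{sec:results}. Section \ref{sec:3d} proves global existence for $d=3$. Section \ref{sec:rest} deals with the long-time behavior and with $d=2$.

\section{Main results}\label{sec:results}

Arguments of complex numbers are taken in $(-\pi,\pi]$. Our main theorem removes the lower bound on the diffusion.

\begin{theorem}\label{th:main}
Let $d=p=3$ and $\mu,\sigma>0$. Assume that
\begin{equation}\label{eq:angle}
\arg(\mu+i)-\arg(\sigma+i\lambda)<\frac{5\pi}6,
\end{equation}
or that \eqref{eq:Hoshino} holds. Then, almost surely, for every $u_0\in\cC^\eta$ the solution of \eqref{eq:CGL} is global, $u\in C([0,\infty),\cC^\eta)$, and
\begin{equation}\label{eq:down}
|(u-Z)(t,x)|\le C\,t^{-1/(p-1)}+\Lambda_k
\quad\text{on }(k+[0,1]^{1+d})\cap\{t>0\},\quad k\in\mathbb Z^{1+d}.
\end{equation}
The random variables $\Lambda_k$ do not depend on $u_0$ and satisfy $\E\Lambda_k^n\le C_n$ for all $n$. The constants $C$, $C_n$ do not depend on $u_0$, $k$ or $\ell$.
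\end{theorem}

Condition \eqref{eq:angle} holds for \emph{every} $\mu>0$ as soon as $\lambda\ge-\sqrt3\,\sigma$. In particular, the whole defocusing case $\lambda\ge0$ is covered, however weak the two dissipative terms are. The bound \eqref{eq:down} forgets the initial datum, and this determines the long-time behavior.

\begin{corollary}\label{cor:mix}
Under the assumptions of Theorem \ref{th:main}, the solutions of \eqref{eq:CGL} form a Markov process on $\cC^\eta$ with a unique invariant probability measure $\pi$. There are $C,c>0$, which may depend on $\ell$, such that
\[
\sup_{u_0\in\cC^\eta}\|\mathrm{Law}(u(t))-\pi\|_{\rm TV}\le Ce^{-ct},\qquad t\ge0.
\]
\end{corollary}

This constructs the steady state of the three-dimensional model without any formula for it. For real coefficients, statements of this kind are obtained from the strong Feller property and a support theorem \cite{TW,HM,HS}. We use a direct coupling instead.

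In two dimensions the conditions \eqref{eq:angle} and \eqref{eq:Hoshino} are replaced by their general forms
\begin{gather}
\arg A-\arg\nu<\frac\pi2+\arccos\frac{p-1}{p+1},\label{eq:A}\\
\frac{\mu}{|A|}>1-\frac4{d(p-1)}.\label{eq:B}
\end{gather}

\begin{corollary}\label{cor:2d}
Let $d=2$, let $p\ge3$ be odd and $\mu,\sigma>0$. If \eqref{eq:A} or \eqref{eq:B} holds, then so do the conclusions of Theorem \ref{th:main} and Corollary \ref{cor:mix}. This is the case for all $\mu>0$ if $\lambda\ge-\frac{2\sqrt p}{p-1}\,\sigma$.
\end{corollary}

\begin{remark}
For $d=3$ we make no claim if $\mu\le1/(2\sqrt2)$ and $-\lambda/\sigma\ge(\sqrt3+\mu)/(1-\sqrt3\mu)$. This region contains the small perturbations of the focusing Schr\"odinger equation, where singularities are expected even without noise, cf.\ \cite{PS}. Conditions \eqref{eq:A} and \eqref{eq:B} enter the proofs only through the absence of nonzero bounded ancient solutions of the noiseless equation. That property is also necessary for the local bound of Proposition \ref{prop:bound}, as one sees by letting $R\to\infty$ and $L\to0$ there.
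\end{remark}

\section{The three-dimensional case}\label{sec:3d}

We first study the equation without noise, then estimate the noise terms on small balls, and finally combine the two by a blow-up argument. Unless stated otherwise, constants $C$ depend only on $d,p,A,\nu$.

\subsection{A-priori estimates without noise}
In this subsection, either $d=p=3$, or $d=2$ and $p\ge3$ is odd. The equation
\begin{equation}\label{eq:det}
\cL\psi+\nu F(\psi)=0
\end{equation}
is invariant under $\psi\mapsto R^a\psi(R\cdot z)$. From
\[
\nabla(|\psi|^{m-2}\psi)=\tfrac m2|\psi|^{m-2}\nabla\psi+\tfrac{m-2}2|\psi|^{m-4}\psi^2\nabla\bar\psi
\]
we get, for $m>2$ and $\omega\in\C$,
\begin{equation}\label{eq:sector}
\re\big(\omega\nabla\bar\psi\cdot\nabla(|\psi|^{m-2}\psi)\big)\ge
\tfrac12\big(m\re\omega-(m-2)|\omega|\big)|\psi|^{m-2}|\nabla\psi|^2 .
\end{equation}

\begin{proposition}\label{prop:energy}
Assume \eqref{eq:A} or \eqref{eq:B}. There are $q>(d+2)/a$ and $C$ such that every smooth solution of \eqref{eq:det} on $B_1\cap\{t\le0\}$ satisfies
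\[
\int_{B_{1/2}\cap\{t\le0\}}|\psi|^q\,dz\le C .
\]
Under \eqref{eq:A} one can take $q=2p$.
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. All integrals are over $\{t\le0\}$.

Assume \eqref{eq:A}. Let $\vartheta=\arccos\frac{p-1}{p+1}$ and $\mathcal S=\{\omega:\re\omega\ge|\omega|\cos\vartheta\}$. We claim that there are $\kappa>0$ and $\omega\in\mathcal S$ with
\begin{equation}\label{eq:kappa}
|\nu+\kappa\bar A-\omega|<2\sqrt{\kappa\mu\sigma}.
\end{equation}
If $\lambda>0$, take $\kappa=\lambda$ and $\omega=\sigma+\kappa\mu$. If $\lambda\le0$, then $\nu+\kappa\bar A$ lies in the fourth quadrant. Its distance to $\mathcal S$ is the positive part of $b_1+\kappa b_2$, where
\[
b_1=-\lambda\cos\vartheta-\sigma\sin\vartheta,\qquad b_2=\cos\vartheta-\mu\sin\vartheta .
\]
If $b_1\le0$ take $\kappa$ small, and if $b_2\le0$ take $\kappa$ large. Otherwise $\kappa=b_1/b_2$ works, because by \eqref{eq:A}
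\[
\mu\sigma-b_1b_2=|A||\nu|\cos\vartheta\,\cos(\arg A-\arg\nu-\vartheta)>0 .
\]

With this $\kappa$ we form, as in \cite{AS}, the modified energy density
\[
e_\kappa=\frac12|\nabla\psi|^2+\frac{\kappa}{p+1}|\psi|^{p+1}.
\]
Write $X=-\Delta\psi$ and $F=F(\psi)$, so that $\partial_t\psi=-AX-\nu F$. Then
\[
\partial_te_\kappa=\diver\re(\partial_t\psi\nabla\bar\psi)
-\mu|X|^2-\kappa\sigma|F|^2-\re\big((\nu+\kappa\bar A)\bar XF\big).
\]
By \eqref{eq:sector} with $m=p+1$ we have $-\re(\omega\bar XF)\le\diver\re(\omega F\nabla\bar\psi)$. By \eqref{eq:kappa}, the remaining quadratic form in $(X,F)$ is negative definite. Hence, for some $c_0>0$,
\[
\partial_te_\kappa+c_0\big(|X|^2+|\psi|^{2p}\big)\le\diver\re\big((\partial_t\psi+\omega F)\nabla\bar\psi\big).
\]
Multiply by $\chi^6$, integrate, and drop the nonnegative term at $t=0$. By the Cauchy--Schwarz inequality,
\[
I:=\int\chi^6\big(|X|^2+|\psi|^{2p}\big)\le C\int\chi^4|\nabla\psi|^2+C\int\chi^5|\psi|^{p+1}.
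\]
An integration by parts gives $\int\chi^4|\nabla\psi|^2\le2\int\chi^4|\psi||X|+C\int\chi^2|\psi|^2$. Using Young's and H\"older's inequalities and $p\ge3$, we find
\[
I\le C\int\chi^2|\psi|^2+C\int\chi^5|\psi|^{p+1}\le C\big(I^{1/p}+I^{(p+1)/(2p)}\big).
\]
Thus $I\le C$. Finally, $2pa=4p/(p-1)>d+2$ in the cases considered.

Now assume \eqref{eq:B}. Choose $m$ with $d(p-1)/2<m\le2(p-1)$ and $m\mu>(m-2)|A|$. Then $q=m+p-1$ exceeds $(d+2)/a$. By \eqref{eq:sector} with $\omega=\bar A$,
\[
\tfrac1m\partial_t|\psi|^m+c_0|\psi|^{m-2}|\nabla\psi|^2+\sigma|\psi|^q
\le\diver\re\big(A|\psi|^{m-2}\bar\psi\nabla\psi\big).
\]
Testing with $\chi^6$ and using $6m/q\le4$, we obtain
\[
\int\chi^6|\psi|^q\le C\int\chi^4|\psi|^m\le C\Big(\int\chi^6|\psi|^q\Big)^{m/q},
\]
which again gives the bound.
\end{proof}

The constant does not depend on $\psi$, so scaling yields a Liouville theorem.

\begin{corollary}\label{cor:Liouville}
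Assume \eqref{eq:A} or \eqref{eq:B}. Every smooth solution of \eqref{eq:det} on $(-\infty,0)\times\R^d$ vanishes.
\end{corollary}

\begin{proof}
Let $z_0=(t_0,0)$ with $t_0<0$, and apply Proposition \ref{prop:energy} to $R^a\psi(z_0+R\cdot z)$. The integral of $|\psi|^q$ over $B_{R/2}(z_0)\cap\{t\le t_0\}$ is then at most $CR^{d+2-aq}$. Let $R\to\infty$.
\end{proof}

\subsection{Local estimates with noise}\label{sec:local}
From now on $d=p=3$, so $a=1$. We keep the letters $a,d,p$ where this is convenient for Section \ref{sec:2d}. Everything in this subsection is deterministic.

A \emph{test function at $(z,s)$} is a function $y\mapsto s^{-d-2}\varphi(s^{-1}\cdot(y-z))$ with $\varphi\in C_c^\infty(B_1)$ real and $\|\varphi\|_{C^3}\le1$. We denote by $\|h\|_{z,s}$ the supremum of $|\int h\varphi|$ over all test functions $\varphi$ at $(z,s)$ that are supported in the domain of $h$.

\begin{definition}\label{def:noise}
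A \emph{noise} on a ball $B$ consists of a constant $c\in\C$, a bounded function $f$, and smooth functions $P_0,P_1,P_2,Z,W,Y$ on $\overline B$. Here $P_j(z)$ is a symmetric real $j$-linear map $\C^j\to\C$, $Y(z)$ is a real linear map of $\C$, and the other functions are complex valued. Put $W_z=W-W(z)$, $Y_z=Y-Y(z)$ and $\alpha=9/20$. The noise has \emph{size at most $L$} if
\[
|f|\le L^{a+2},\qquad|\cL W-P_0|\le L^3,\qquad|\cL Y-P_1|\le L^2\qquad\text{on }B,
\]
and if, whenever $B_s(z)\subset B$,
\begin{align*}
\|P_j\|_{z,s}&\le s^{j-3}(Ls)^{(3-j)\alpha},&
\|P_1W_z+cZ\|_{z,s}&\le s^{-3}(Ls)^{5\alpha},\\
\|P_2(W_z,\cdot)\|_{z,s}&\le s^{-2}(Ls)^{4\alpha},&
\|P_1Y_z+c\|_{z,s}&\le s^{-2}(Ls)^{4\alpha},\\
\sup_{B_s(z)}|W_z|&\le s^{-1}(Ls)^{3\alpha},&
\sup_{B_s(z)}|Y_z|&\le(Ls)^{2\alpha}.
\end{align*}
\end{definition}

The equation associated with a noise is
\begin{equation}\label{eq:v}
\cL v=\cN(v)+f,\qquad \cN(v)=-\nu F(v)+g[v],
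\end{equation}
where
\[
g[v]=P_0+P_1v+P_2(v,v)+c(Z+v).
\]
Solutions are only required to exist up to some time $t_*$, no earlier than the center of the ball, and we write $Q_r(z)=B_r(z)\cap\{t\le t_*\}$. No constant will depend on $t_*$. All solutions are assumed \emph{regular}: $v,\nabla v,\nabla^2v$ are continuous and $\partial_tv$ is bounded on the closure of the domain.

To \emph{rescale} $B_R(z_0)$ to $B_1$, we evaluate all functions at $z_0+R\cdot z$ and replace
\[
(v,P_j,f,Z,W,Y,c)\quad\text{by}\quad(R^av,\,R^{a(p-j)}P_j,\,R^{a+2}f,\,RZ,\,RW,\,Y,\,R^2c).
\]
This preserves \eqref{eq:v} and turns the size $L$ into $RL$.

Part (ii) of the next lemma is only needed for Corollary \ref{cor:mix}.

\begin{lemma}\label{lem:local}
There are $L_0\in(0,1]$ and $C$ such that the following holds for every noise of size at most $L\le L_0$ on $B_1$.
\begin{itemize}
\item[(i)] If $v$ solves \eqref{eq:v} on $Q_1$ and $|v|\le1$, then $\|g[v]\|_{0,1/50}\le CL^{a/4}$ and
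\[
|v(z')-v(z)-W_z(z')|\le C|z'-z|^{9/10},\qquad z,z'\in Q_{1/5}.
\]
\item[(ii)] Let $v,v'$ be as in {\rm(i)}, for two such noises that differ at most in $f$. Let $D$ be a regular solution on $Q_1$ of
\begin{equation}\label{eq:lin}
\cL D=\int_0^1\cN'\big(v+r(v'-v)\big)D\,dr+f_*,
\end{equation}
with $|D|\le1$ and $\|f_*\|_{z,s}\le s^{-3/4}$ for $z\in Q_1$, $B_s(z)\subset B_1$. Then $|D(z)-D(0)|\le C|z|^{9/10}$ on $Q_{1/25}$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $g=g[v]$. For $z=(t,x)$ and $z'=(t',x')$ define
\begin{gather*}
V_z=v-W_z-Y_zv(z),\qquad \Gamma_z=(\nabla V_z)(z),\\
U_z(z')=V_z(z')-v(z)-\Gamma_z\cdot(x'-x),
\end{gather*}
and
\[
N=\sup_{z\in Q_1}|\Gamma_z|+\sup_{z,z'\in Q_1}\frac{|U_z(z')|}{|z'-z|^{5/4}}.
\]
This is finite by regularity. Note that $5\alpha-1=5/4$ and $7\alpha-3=3/20$. Since $L\le1$, every bound in Definition \ref{def:noise} carries a factor at most $L^{a/4}$.

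\emph{Step 1: the noise terms.} We approximate $g$ near $z$ by
\begin{align*}
G_z={}&P_0+P_1\big(v(z)+W_z+Y_zv(z)+\Gamma_z\cdot(\,\cdot-x)\big)\\
&+P_2\big(v(z)+2W_z,v(z)\big)+c\big(Z+v(z)\big).
\end{align*}
Then $G_z(z)=g(z)$. Let $z,z'\in Q_{1/5}$ with $|z'-z|<s\le1/5$, and put $\delta=v(z')-v(z)$, $w=W_z(z')$. A direct computation gives
\begin{equation}\label{eq:germ}
\begin{aligned}
G_{z'}-G_z={}&P_1U_z(z')+(P_1Y_{z'}+c)\delta+P_1\big((\Gamma_{z'}-\Gamma_z)\cdot(\,\cdot-x')\big)\\
&+P_2(\delta,\delta)+2P_2(\delta-w,v(z))+2P_2(W_{z'},\delta).
\end{aligned}
\end{equation}
By the definition of $U_z$, and since $|\delta-w|\le3$,
\begin{equation}\label{eq:incr}
\begin{gathered}
|\delta-w|\le C(1+N)s^{2\alpha},\qquad|\delta|\le C(1+N)s^{3\alpha-1},\\
|\delta|^2\le2|w|^2+6|\delta-w|\le C(1+N)s^{6\alpha-2}.
\end{gathered}
\end{equation}
For $z''=z'+(0,y)$ with $|y|<s$ we have
\[
(\Gamma_{z'}-\Gamma_z)\cdot y=U_z(z'')-U_z(z')-U_{z'}(z'')-Y_{z'}(z'')\delta,
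\]
so that $s|\Gamma_{z'}-\Gamma_z|\le C(1+N)s^{5\alpha-1}$. Inserting these bounds into \eqref{eq:germ} yields
\begin{equation}\label{eq:coh}
\|G_{z'}-G_z\|_{z',s}\le CL^{a/4}(1+N)s^{3/20}.
\end{equation}

We now run the reconstruction argument of \cite{H}. Let $z\in Q_{1/10}$, $s\le1/10$, and let $\varphi$ be a test function at $(z,s)$ supported in $Q_1$. For $n\ge1$ take a smooth partition of unity $(\chi_{n,i})_i$ adapted to a parabolic grid, with supports of diameter at most $s_n=2^{-n}s$. Pick $z_{n,i}\in\operatorname{supp}(\varphi\chi_{n,i})$ whenever this set is nonempty. For $n=0$ take the single function $1$ and the point $z$. By continuity,
\[
I_n=\sum_i\int G_{z_{n,i}}\chi_{n,i}\varphi\longrightarrow\int g\varphi .
\]
At most $C2^{(d+2)n}$ of the products $\varphi\chi_{n,i}\chi_{n+1,j}$ are nonzero. Each of them is $C2^{-(d+2)n}$ times a test function at $(z_{n+1,j},2s_n)$, and then $|z_{n,i}-z_{n+1,j}|<2s_n$. Hence \eqref{eq:coh} gives $|I_{n+1}-I_n|\le CL^{a/4}(1+N)s_n^{3/20}$. Summing over $n$,
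\[
\|g-G_z\|_{z,s}\le CL^{a/4}(1+N)s^{3/20}.
\]
The most singular term in $G_z-P_0-P_1v(z)$ is $P_1W_z+cZ$, of order $5\alpha-3=-3/4$. Therefore
\begin{equation}\label{eq:g}
\|g-P_0-P_1v(z)\|_{z,s}\le CL^{a/4}(1+N)s^{-3/4},\qquad z\in Q_{1/10},\ s\le\tfrac1{10}.
\end{equation}

\emph{Step 2: a Schauder estimate.} Up to a function bounded by $C$, we have
\[
\cL V_0=\big(g-P_0-P_1v(z)\big)+P_1\big(v(z)-v(0)\big).
\]
Put $M=1+L^{a/4}N$. By \eqref{eq:incr} and \eqref{eq:g}, for the same $z$ and $s$,
\begin{equation}\label{eq:LV}
\|\cL V_0\|_{z,s}\le CM\big(s^{-3/4}+s^{-11/10}|z|^{7/20}\big).
\end{equation}
The fundamental solution $\Phi=1_{t>0}(4\pi At)^{-d/2}e^{-|x|^2/(4At)}$ is smooth away from the origin, because $\re A>0$. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ near the origin, and set
\[
J_s(z)=\big(\zeta(s^{-1}\cdot z)-\zeta(2s^{-1}\cdot z)\big)\Phi(z),\qquad s=2^{-n}/10,\quad n\ge0 .
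\]
Then $\cL\sum_sJ_s=\delta_0-S$ with $S$ smooth, and all these kernels are supported in $B_{1/10}\cap\{t\ge0\}$. Thus
\[
V_0=\sum_sJ_s*\cL V_0+S*V_0\qquad\text{on }Q_{1/10}.
\]
The last term is bounded in $C^2$, since $|V_0|\le3$. By the homogeneity of $\Phi$,
\[
|\partial_t^i\nabla^j(J_s*h)(z)|\le Cs^{2-2i-j}\|h\|_{z,s},\qquad 2i+j\le2 .
\]
With \eqref{eq:LV}, this gives $|\Gamma_0|\le C+CM\sum_ss^{1/4}\le CM$. Next let $\mathcal T\phi(z)=\phi(z)-\phi(0)-\nabla\phi(0)\cdot x$, so that $U_0=\mathcal TV_0$. We use Taylor's formula if $s\ge|z|$, and estimate the three terms separately if $s<|z|$:
\[
|\mathcal T(J_s*\cL V_0)(z)|\le CM
\begin{cases}
|z|^2s^{-3/4},&s\ge|z|,\\
s^{9/10}|z|^{7/20}+|z|s^{1/4},&s<|z|.
\end{cases}
\]
Summing over $s$, we obtain for $z\in Q_{1/10}$
\begin{equation}\label{eq:center}
|\Gamma_0|+|z|^{-5/4}|U_0(z)|\le C\big(1+L^{a/4}N\big).
\end{equation}
If the hypotheses hold on $Q_5$, then \eqref{eq:center} extends to $z\in Q_3$, since $|U_0|\le C(1+|\Gamma_0|)$ there.

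\emph{Step 3: absorption.} Let $R_z=(1-|z|)/5$ and
\[
N_*=\sup_{z\in Q_1}\Big(R_z^{a+1}|\Gamma_z|
+R_z^{a+5/4}\sup_{z'\in Q_{3R_z}(z)}\frac{|U_z(z')|}{|z'-z|^{5/4}}\Big)<\infty .
\]
Fix $z_0\in Q_1$, put $R=R_{z_0}$ and rescale $B_R(z_0)$ to $B_1$. The new solution is bounded by $1$ on $Q_5$, and the new noise has size at most $L$. For $z\in Q_R(z_0)$ we have $R_z\ge4R/5$, so the new solution has $N\le CN_*$. Apply \eqref{eq:center} to it and take the supremum over $z_0$. This gives $N_*\le C(1+L^{a/4}N_*)$, hence $N_*\le C$ if $L_0$ is small.

The bound on increments in (i) now follows from the definition of $U_z$. The bound on $g$ follows from \eqref{eq:g} after rescaling $B_{1/5}$ to $B_1$.

\emph{Step 4: proof of {\rm(ii)}.} Rescale $B_{1/5}$ to $B_1$. By (i), $\Sigma=v+v'$ then satisfies
\[
|\Sigma(z')-\Sigma(z)-2W_z(z')|\le C|z'-z|^{2\alpha}\qquad\text{on }Q_1 .
\]
This bound and the hypotheses on $D$ and $f_*$ persist when a smaller ball is rescaled to $B_1$, with $D$ scaled like $v$ and $f_*$ like $f$. Up to $f_*$ and a function bounded by $C$, the right-hand side of \eqref{eq:lin} is
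\[
\dot g=(P_1+c)D+P_2(\Sigma,D).
\]
Put $V_z=D-Y_zD(z)$ and define $\Gamma_z,U_z,N,\delta$ as before, with $D$ in place of $v$. Now $|\delta|\le C(1+N)s^{2\alpha}$. We use
\[
G_z=P_1\big(D(z)+Y_zD(z)+\Gamma_z\cdot(\,\cdot-x)\big)+cD(z)+P_2\big(\Sigma(z)+2W_z,D(z)\big).
\]
The first line of \eqref{eq:germ} is unchanged, and the second becomes
\[
P_2\big(\Sigma(z')+2W_{z'},\delta\big)+P_2\big(\Sigma(z')-\Sigma(z)-2w,D(z)\big).
\]
So \eqref{eq:coh} holds, and \eqref{eq:g} holds for $\dot g-P_1D(z)$. This gives \eqref{eq:LV}, and Steps 2 and 3 apply without change. Thus $N_*\le C$, which implies the claim.
\end{proof}

We can now dispose of the assumption $|v|\le1$.

\begin{proposition}\label{prop:bound}
Assume \eqref{eq:A} or \eqref{eq:B}. If $v$ solves \eqref{eq:v} on $Q_R(z_0)$, with a noise of size at most $L$ on $B_R(z_0)$, then
\[
|v(z_0)|\le C\max\{R^{-1},L\}^a .
\]
\end{proposition}

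\begin{proof}
Replacing $R$ by $\min\{R,1/L\}$ and rescaling, we may assume $z_0=0$, $R=1$, $L\le1$ and $t_*=0$. Suppose that there are such solutions $v_n$ with $|v_n(0)|\to\infty$. Let $z_n$ maximize $(1-|z|)|v_n(z)|^{1/a}$ on $\overline{Q_1}$, and put
\[
R_n=|v_n(z_n)|^{-1/a},\qquad \rho_n=\frac{1-|z_n|}{2R_n}\ge\frac12|v_n(0)|^{1/a}.
\]
Then $\rho_n\to\infty$ and $R_n\to0$. The functions $\psi_n(z)=R_n^av_n(z_n+R_n\cdot z)$ solve \eqref{eq:v} on $B_{\rho_n}\cap\{t\le0\}$, with noises of size at most $R_n$. By the choice of $z_n$, they satisfy $|\psi_n|\le2^a$ there, and $|\psi_n(0)|=1$.

Apply Lemma \ref{lem:local}(i) on balls of radius $1/2$. It shows that $(\psi_n)$ is locally equicontinuous on $\{t\le0\}$, and that the terms $g[\psi_n]+f$ tend to zero as distributions on $\{t<0\}$. A subsequence therefore converges locally uniformly on $\{t\le0\}$ to a bounded continuous $\psi$ with $|\psi(0)|=1$, which solves \eqref{eq:det} weakly for $t<0$. By interior parabolic regularity, $\psi$ is smooth for $t<0$. This contradicts Corollary \ref{cor:Liouville}.
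\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}
Let $H_\eps^{(j)}$ be the $j$-th real derivative of $H_\eps$, and set
\begin{equation}\label{eq:model}
\begin{gathered}
P_j=-\frac{\nu}{j!}H_\eps^{(j)}(Z_\eps),\qquad W=K*P_0,\qquad Y=K*P_1,\\
\mathfrak b_\eps=-\E[P_1Y],\qquad c=\gamma+\mathfrak b_\eps,\qquad f=\xi_\eps-\cL Z_\eps .
\end{gathered}
\end{equation}
The law of $\xi$ is invariant under translations and phase rotations, so the real linear map $\E[P_1Y]$ is multiplication by a complex constant. Together with $Z_\eps$, these objects form a noise, and \eqref{eq:ren} says that $v_\eps=u_\eps-Z_\eps$ solves \eqref{eq:v}. We quote the local theory in the following form.

\begin{lemma}[\cite{HIN}, see also {\cite[Sections 7, 9 and 10]{H}}]\label{lem:HIN}
Let $d=p=3$ and $\mu>0$.
\begin{itemize}
\item[(a)] Let $L_\eps(z)$ be the least $L\ge20$ such that the noise \eqref{eq:model} has size at most $L$ on $B_{1/10}(z)$. Then $\sup_\eps\E L_\eps(z)^n<\infty$ for all $n$.
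\item[(b)] Almost surely, each $u_0\in\cC^\eta$ determines a time $T^*\in(0,\infty]$ and a solution $u\in C([0,T^*),\cC^\eta)$, which is unbounded if $T^*<\infty$. Every sequence $\eps\to0$ has a subsequence along which the following holds almost surely: $Z_\eps\to Z$ in $C([0,T],\cC^\eta)$ for all $T$, and, whenever $u_\eps(0)\to u_0$ in $\cC^\eta$, also $u_\eps\to u$ in $C([0,T],\cC^\eta)$ for all $T<T^*$.
\end{itemize}
\end{lemma}

Part (a) is the moment bound for the renormalized model, written out; it holds for any $\alpha<1/2$. The three pointwise bounds in Definition \ref{def:noise} concern convolutions of $\xi_\eps,P_0,P_1$ with the smooth function $\delta_0-\cL K$. Part (b) combines the convergence of the model with the continuity of the solution map. In \cite{HIN} one has $\gamma=\nu$; another value amounts to a finite shift of the renormalization constant.

\begin{proof}[Proof of Theorem \ref{th:main}]
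For fixed $\eps$, the solution $u_\eps$ is smooth for $t>0$ and can be continued as long as it stays bounded. Let $z'=(t,x)\in B_{1/20}(z)$, with $t>0$ in its interval of existence. Proposition \ref{prop:bound} on the ball of radius $\min\{1/20,\sqrt t/2\}$ around $z'$, with $t_*=t$, gives
\begin{equation}\label{eq:epsbound}
|u_\eps(z')-Z_\eps(z')|\le Ct^{-a/2}+CL_\eps(z)^a .
\end{equation}
In particular $u_\eps$ is global.

The variable $L_\eps(z)$ only involves $\xi$ on $B_{2/5}(z)$. Its law therefore depends neither on $z$ nor on $\ell\ge1$. Cover $k+[0,1]^{1+d}$ by a fixed number of balls $B_{1/20}(z_i)$. Take a subsequence as in Lemma \ref{lem:HIN}(b) and define, along it,
\[
\Lambda_k=C\liminf_{\eps\to0}\,\max_iL_\eps(z_i)^a .
\]
By Lemma \ref{lem:HIN}(a) and Fatou's lemma, $\E\Lambda_k^n\le C_n$. Pointwise bounds are preserved under limits of distributions. Hence \eqref{eq:epsbound} implies \eqref{eq:down} for $0<t<T^*$, almost surely and for all $u_0$ at once.

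If $T^*$ were finite, $u-Z$ would be bounded on $[T^*/2,T^*)\times\T^d$. Since $L^\infty\subset B^\eta_{\infty,\infty}$ and $Z\in C([0,T^*],\cC^\eta)$, the solution would be bounded in $\cC^\eta$. This contradicts Lemma \ref{lem:HIN}(b).
\end{proof}

\section{Proofs for mixing and for two dimensions}\label{sec:rest}

\subsection{Long-time behavior}\label{sec:mix}
By time $1$, any two solutions are a bounded distance apart. We then bring them together by a bounded shift of the noise. This is a coupling by change of measure, in the spirit of \cite{ATW,HM}.

\begin{proof}[Proof of Corollary \ref{cor:mix}]
The random variable $u_\eps(t)$ only involves $\xi$ on the time interval $[-\eps^2,t]$. So, up to null sets, $u(t)$ only involves $\xi$ on $[0,t]$. By Lemma \ref{lem:HIN}(b), $u(t)$ is continuous in $u_0$, and the flow property of \eqref{eq:ren} passes to the limit. Thus $u$ is a Markov process. Call its semigroup $\mathcal P_t$. By Doeblin's theorem, it suffices to find $T,\delta_*>0$ such that
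\begin{equation}\label{eq:Doeblin}
\mathcal P_T\Psi(u_0)-\mathcal P_T\Psi(u_0')\le1-\delta_*
\end{equation}
for all $u_0,u_0'$ and all Lipschitz $\Psi:\cC^\eta\to[0,1]$, since such functions determine the total variation distance.

Let $\Omega_\eps$ be the event that the noise \eqref{eq:model} has size at most $L_*$ on all balls of radius $1/20$ centered in $[0,2]\times\T^d$. By Lemma \ref{lem:HIN}(a), we can fix $L_*\ge20$ so that $\mathbb P(\Omega_\eps)\ge1/2$ for all $\eps$. By Proposition \ref{prop:bound} there is a constant $M_0$ such that, on $\Omega_\eps$, all solutions satisfy $|u_\eps-Z_\eps|\le M_0$ for $t\in[1/2,2]$. Put $M=4M_0+1$ and $T=1+\tau$, where $\tau\in(0,1)$ is chosen below.

\emph{Step 1: the shift.} Let $v=u_\eps-Z_\eps$ correspond to $u_0$, and let $\theta(t)=\min\{1,(T-t)/\tau\}$. For $t\le1$, let $D$ be the solution of \eqref{eq:ren} with datum $u_0'$ minus the one with datum $u_0$. For $t\ge1$, continue $D$ by the semilinear equation
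\[
\cL D=\int_0^1\cN'(v+r\theta D)D\,dr,
\]
which it also satisfies for $0<t\le1$. Let $T'$ be the first time in $[1,T]$ at which $\|D(t)\|_{L^\infty}\ge M$, with $T'=T$ if there is none. Define
\[
h=-\tau^{-1}D\,1_{\{1<t<T'\}} .
\]
Then $h$ is adapted to the filtration of $\xi$, and $|h|\le M/\tau$. Up to time $T'$, the function $v'=v+\theta D$ solves \eqref{eq:v} with $f+h$ in place of $f$.

Let $u''$ be the solution of \eqref{eq:ren} with datum $u_0'$ and with $\xi+h$ in place of $\xi$. Then $v''=u''-Z_\eps$ solves \eqref{eq:v} with $f+\varrho_\eps*h$ in place of $f$. It is global by Proposition \ref{prop:bound}, and $v''=v'$ for $t\le1$.

\emph{Step 2: the solutions meet.} We work on $\Omega_\eps$. The three noises above have size at most
\[
L=(L_*^{a+2}+M/\tau)^{1/(a+2)} .
\]
By Proposition \ref{prop:bound}, $v$, $v'$ and $v''$ are bounded by $CL^a$ for $1/2\le t\le T'$. Let $R=c_1/L$, with $c_1>0$ a small constant. After rescaling any ball of radius $R$ centered at a time in $[1,T']$, they satisfy the hypotheses of Lemma \ref{lem:local}(i).

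Let $\widetilde D$ solve \eqref{eq:lin} for two of these functions, and put
\[
m=\sup_{[1/2,T']\times\T^d}|\widetilde D|,\qquad [f_*]=\sup_{z,\ s\le1}s^{3/4}\|f_*\|_{z,s}.
\]
Since $a>0$, we have $\tau L^2\to0$ as $\tau\to0$. By linearity and Lemma \ref{lem:local}(ii), we can therefore fix $\tau$, independently of $\eps,u_0,u_0'$, such that for $1\le t\le T'$
\[
|\widetilde D(t,x)-\widetilde D(1,x)|\le C(\sqrt\tau/R)^{9/10}\big(m+[f_*]\big)\le\tfrac12\big(m+[f_*]\big).
\]
It follows that
\begin{equation}\label{eq:stab}
m\le2\sup_{[1/2,1]\times\T^d}|\widetilde D|+[f_*].
\end{equation}
First take $\widetilde D=D$ and $f_*=0$. Then $m\le4M_0<M$, so $T'=T$ and $v'(T)=v(T)$. Next take $\widetilde D=v''-v'$ and $f_*=\varrho_\eps*h-h$. Moving the mollifier onto the test function gives $\|f_*\|_{z,s}\le CM\tau^{-1}\min\{1,\eps/s\}$. Hence \eqref{eq:stab} yields
\begin{equation}\label{eq:meet}
\|u''(T)-u_\eps(T)\|_{L^\infty}\le CM\tau^{-1}\eps^{3/4}\qquad\text{on }\Omega_\eps .
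\end{equation}

\emph{Step 3: change of measure.} The norm $\|h\|_{L^2}$ is bounded by a deterministic constant. By Girsanov's theorem there is a density $\mathcal D$ under which $\xi+h$ has the original law of $\xi$, and $\E\mathcal D^{-1}\le C_*^2$ with $C_*$ independent of $\eps,u_0,u_0'$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:HIN}(b), as $\eps\to0$,
\[
\E\Psi(u''(T))\le C_*\big(\E[\mathcal D\,\Psi(u''(T))]\big)^{1/2}
=C_*\big(\mathcal P_T\Psi(u_0')\big)^{1/2}+o(1).
\]
On the other hand, \eqref{eq:meet} gives
\[
\tfrac12\le\mathbb P(\Omega_\eps)\le\E\big[1-\Psi(u_\eps(T))\big]+\E\Psi(u''(T))+o(1).
\]
So either $1-\mathcal P_T\Psi(u_0)\ge1/4$ or $\mathcal P_T\Psi(u_0')\ge(4C_*)^{-2}$. This proves \eqref{eq:Doeblin}.
\end{proof}

\subsection{Higher powers in two dimensions}\label{sec:2d}
Here the noise is more regular, and no auxiliary functions are needed.

\begin{proof}[Proof of Corollary \ref{cor:2d}]
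A noise now consists of a bounded $f$ and smooth real $j$-linear maps $P_j$, $0\le j\le p-1$, and $g[v]=\sum_jP_j(v,\dots,v)$. It has size at most $L$ if
\[
|f|\le L^{a+2},\qquad \|P_j\|_{z,s}\le L^{a(p-j)}(Ls)^{-a/4}.
\]
Rescaling again turns $L$ into $RL$. For $L,s\le1$ we have $\|P_j\|_{z,s}\le L^{a/4}s^{-1/4}$.

Lemma \ref{lem:local} holds with $W=Y=0$. Indeed, in Step 1 take $G_z=\sum_jP_j(v(z),\dots,v(z))$. Since $|v|\le1$ and $|\delta|\le C(1+N)s$, we obtain \eqref{eq:coh}. Reconstruction then gives
\[
\|g\|_{z,s}\le CL^{a/4}(1+N)s^{-1/4}.
\]
This replaces \eqref{eq:g} and implies \eqref{eq:LV}, so Steps 2 and 3 are unchanged. In Step 4, $\dot g$ is a linear combination of the $P_j$ with one argument equal to $D$ and the others equal to $v$ or $v'$. Define $G_z$ by freezing all arguments at $z$. By part (i), $v$ and $v'$ are H\"older continuous of order $9/10$, and $9/10-1/4>3/20$. So \eqref{eq:coh} holds again and the proof ends as before.

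For \eqref{eq:ren}, define $P_j$ and $f$ by \eqref{eq:model}, and add $\gamma Z_\eps$ to $P_0$ and $\gamma$ to $P_1$. The coefficients of the $P_j$ are Wick polynomials in $Z_\eps,\bar Z_\eps$. They converge, with all moments, in every H\"older space of negative order. Hence both parts of Lemma \ref{lem:HIN} hold for $d=2$ and $-2/p<\eta<0$, by the argument of Da Prato and Debussche \cite{DPD}; see \cite{Tr} for complex coefficients.

The proof of Proposition \ref{prop:bound} and the proofs in Sections \ref{sec:proof} and \ref{sec:mix} use only scaling, Lemmas \ref{lem:local} and \ref{lem:HIN}, and Corollary \ref{cor:Liouville}. They were written for general $a$, and so they apply as they stand.
\end{proof}

\end{document}
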